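\documentclass[10pt]{article}

\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\ddiv}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}
\numberwithin{thm}{section}
\numberwithin{lem}{section}
\numberwithin{prop}{section}

\title{Finite-time implosion for the Stokes and Navier--Stokes systems for compressible shear-thickening fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

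\begin{document}

\maketitle

\begin{abstract}
We study a compressible power-law fluid in a ball, with or without inertia, and show that shear thickening does not prevent singularities. For every power-law exponent $r>2$, every adiabatic exponent $\gamma\geq 1$ and every dimension $d\geq 2$, we construct unforced solutions with H\"older continuous density and velocity gradient, for which the density and the divergence of the velocity blow up in finite time. The initial density vanishes at a single point. For radial Stokes flows with non-degenerate viscosity we prove that this is necessary, since positive densities give global solutions. The singularity is created by the nonlinear viscosity itself. The proof rests on a radial substitute for the effective viscous flux, which leads to a Riccati equation, and on a weighted estimate of the acceleration.
\end{abstract}

\section{Introduction}

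This paper asks whether a viscosity that grows with the rate of strain keeps the density of a compressible fluid, and the divergence of its velocity, bounded. In the unit ball $B\subset\mathbb{R}^d$, $d\geq 2$, we consider the system
\begin{equation}\label{main}
\begin{aligned}
\varrho_t+\ddiv(\varrho u)&=0,\\
\Rey\big((\varrho u)_t+\ddiv(\varrho u\otimes u)\big)-\ddiv\bS(\D u)+\nabla\varrho^\gamma&=0,
\end{aligned}
\end{equation}
with $u=0$ on $\partial B$ and with initial data $(\varrho_0,u_0)$. Here $\varrho$ is the density, $u$ is the velocity, $\D u$ is its symmetric gradient and $p=\varrho^\gamma$, $\gamma\geq1$, is the pressure. The Reynolds number $\Rey\geq 0$ is arbitrary, and $\Rey=0$ gives the compressible Stokes system. The viscous stress is
\begin{equation}\label{stress}
\bS(D)=\mu(|D|)D+\lambda(\tr D)\,(\tr D)\,\bI .
\end{equation}

Our main interest is in shear-thickening fluids. By this we mean that
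\begin{equation}\label{thick1}
\mu\in C^\infty(0,\infty),\quad \mu>0,\quad \mu'>0,\qquad \lambda\in C^\infty(\mathbb{R}),\quad (\lambda(z)z)'\geq 0,
\end{equation}
and that for some $r>2$, $\mu_\infty>0$ and $\lambda_\infty\geq0$
\begin{equation}\label{thick2}
L^{2-r}\mu(Lz)\to\mu_\infty z^{r-2},\quad L^{2-r}\lambda(-Lz)\to\lambda_\infty z^{r-2}\quad\text{in } C^2_{\rm loc}(0,\infty)\text{ as } L\to\infty .
\end{equation}
The usual laws $\mu=z^{r-2}$, $\mu=1+z^{r-2}$, $\mu=(1+z)^{r-2}$ and $\mu=(1+z^2)^{(r-2)/2}$ are all included. The coefficient $\lambda$ may be, for instance, a nonnegative constant or a nonnegative multiple of $(1+z^2)^{(r-2)/2}$.

For incompressible fluids, shear thickening is a classical way to obtain a well-posed problem. Ladyzhenskaya \cite{Lad} proved global existence and uniqueness when $r$ is large enough, and in three dimensions uniqueness for regular data is now known for $r\geq \frac{11}{5}$, see \cite{BKP}. It is natural to expect a similar effect for compressible fluids, at least when $r$ is very large or when inertia is neglected. Indeed, for the Newtonian Stokes system on the torus the density stays bounded, see \cite[Chapter 8]{Lions} and \cite{Szlenk}.

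The global theory of compressible non-Newtonian flows has been organised around the control of $\ddiv u$. Mamontov \cite{Mam} used viscosities of exponential growth. Feireisl, Liao and M\'alek \cite{FLM} chose a singular bulk viscosity, which forces $\ddiv u\in L^\infty$. Pokorn\'y and Szlenk \cite{PS} treated the Stokes system with a bounded perturbation of the Newtonian stress. They constructed weak solutions with $\varrho,\ddiv u\in L^\infty(0,T;L^q)$ for all $q<\infty$, without an $L^\infty$ bound. For stresses of power growth we refer to \cite{Bas} for linear pressure, to \cite{BS} for steady flows and to \cite{AFN,AF} for dissipative solutions. Local strong solutions and blow-up criteria are studied in \cite{KMN,AAH,GF}. None of these works decides whether the density and the divergence of a power-law fluid can really become unbounded.

Two kinds of breakdown are known in related settings. Integral identities exclude global smooth solutions in the whole space when the density decays at infinity, see Xin \cite{Xin} and, for non-Newtonian stresses, Rozanova \cite{Roz}. These arguments do not describe a singularity. Actual implosions for the Navier--Stokes equations were found by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and developed further in \cite{BCG,CLZ}. They are perturbations of self-similar solutions of the Euler equations, and the viscous stress has to be of lower order. This is no longer true for a given profile when $r$ is large, and the mechanism is absent when $\Rey=0$. In the implosion constructed below the roles are reversed: the viscous stress drives the singularity and inertia is of lower order.

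\subsection{Main results and structure of the paper}

All solutions are radial, that is $\varrho=\varrho(t,R)$ and $u=U(t,R)e$, where $R=|x|$ and $e=x/|x|$. We write $R(t,\xi)$ for the radius of the particle starting at radius $\xi$, and $a=\partial_t^2R$ for its acceleration. Let $\cU$ be the set of nonzero symmetric matrices under \eqref{thick1}, and the set of all symmetric matrices under condition \eqref{nondeg} below. In both cases $\bS$ is smooth and $\bS'$ is positive definite on $\cU$.

Let $0<\alpha\leq\frac12$. Radial data are \emph{admissible} if $\varrho_0^\gamma\in C^\alpha(\overline B)$, $\varrho_0>0$ for $x\neq0$, $u_0\in C^{1,\alpha}(\overline B)$, $u_0=0$ on $\partial B$, $\D u_0$ takes values in $\cU$, and
\begin{equation}\label{compat}
\ddiv\bS(\D u_0)-\nabla\varrho_0^\gamma=\Rey\,\varrho_0a_0e\quad\text{for some $a_0$ with}\quad \Rey\int_0^1\varrho_0a_0^2\dd R<\infty .
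\end{equation}
This is a version of the compatibility condition of \cite{CCK}. A radial distributional solution on $[0,\tau]$ is \emph{regular} if $\varrho^\gamma$ and $\nabla u$ are continuous and bounded in $C^\alpha(\overline B)$, $\D u$ takes values in $\cU$ and, as functions of $(t,\xi)$,
\[ a\in L^2(0,\tau;H_0^1(0,1)),\qquad \sqrt{\Rey\,\varrho_0}\,a\in C([0,\tau];L^2(0,1)). \]
By Proposition \ref{local} below, admissible data generate a unique regular solution on a maximal interval $[0,T)$.

\begin{thm}\label{main_th}
Let $d\geq2$, $\gamma\geq1$, $\Rey\geq0$, and let \eqref{thick1}--\eqref{thick2} hold with any $r>2$. Given $\bar\varrho>0$ and $1\leq q<\infty$, there is $M>0$ with the following property. For every $\eta>0$ there exist $\alpha>0$ and admissible data, smooth in $\overline B\setminus\{0\}$, with
\[ \varrho_0(0)=0,\qquad \varrho_0\leq M,\qquad \|\varrho_0-\bar\varrho\|_{L^q}+\|u_0\|_{W^{1,q}}\leq\eta, \]
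for which the regular solution of \eqref{main} has maximal existence time $T\leq\eta$. For some $C\geq1$ and all $t<T$,
\begin{equation}\label{rates}
\frac{C^{-1}}{(T-t)^{\frac{r-1}{\gamma}}}\leq\|\varrho(t)\|_{L^\infty}\leq\frac{C}{(T-t)^{\frac{r-1}{\gamma}}},\qquad
-\ddiv u(t,0)\geq\frac{C^{-1}}{T-t},\qquad \|\nabla u(t)\|_{L^\infty}\leq\frac{C}{T-t}.
\end{equation}
Moreover, $\varrho$ and $\nabla u$ belong to $L^\infty(0,T;L^q)$, and they stay bounded outside every neighbourhood of the origin.
\end{thm}

Thus no exponent $r$, however large, yields global regularity or a bound on $\ddiv u$ in $L^1(0,T;L^\infty)$, even for data of arbitrarily small energy. To our knowledge this is the first singularity for the power-law Stokes system, and the first implosion valid for all $r>2$. The restriction $r\neq2$ is essential. For constant viscosities and $\Rey=0$, a radial flow satisfies $(\mu+\lambda)\ddiv u=p-|B|^{-1}\int_Bp\dd x$, so $\max\varrho$ does not increase, with or without vacuum.

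The second theorem explains the vacuum point. Here we assume that $\bS$ in \eqref{stress} is smooth and that, for some $r\geq2$ and all symmetric $D,X$,
\begin{equation}\label{nondeg}
C^{-1}(1+|D|)^{r-2}|X|^2\leq\bS'(D)X:X\leq C(1+|D|)^{r-2}|X|^2 .
\end{equation}

\begin{thm}\label{global_th}
Let $d\geq2$, $\gamma\geq1$, $\Rey=0$ and let \eqref{nondeg} hold. For every radial $\varrho_0\in C^\alpha(\overline B)$ with $\min\varrho_0>0$ there is a unique $u_0$ such that $(\varrho_0,u_0)$ is admissible. The corresponding regular solution is global, and
\[ \sup_{t\geq0}\big(\|\varrho(t)\|_{L^\infty}+\|\nabla u(t)\|_{L^\infty}\big)<\infty . \]
\end{thm}

Both theorems apply to $\bS(D)=(1+|D|^2)^{(r-2)/2}D$ with $r>2$. With $r=2$, Theorem \ref{global_th} also covers smooth versions of the viscosities in \cite{PS}.

Let us describe the mechanism. We place many thin concentric layers of alternating density in a fluid under almost uniform compression, $u\simeq-wx$. The lighter layers are compressed faster, so they are more viscous. As a result, the compressive stress grows slightly each time we cross a pair of layers towards the centre. If $P$ is the size of the pressure and $y$ is the logarithm of the Lagrangian radius, the flow obeys, to leading order,
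\begin{equation}\label{model}
\partial_y\big(w^{2(r-1)}\big)=-k_0P^2,\qquad \partial_tP=\gamma d\,wP .
\end{equation}
This system implies a Riccati equation for $w$ at the centre. When $\alpha$ is small there are so many layers that the blow-up occurs before the pressure can level them out.

The use of a small H\"older exponent to make a nonlocal term dominant, and so to reach a solvable model in the spirit of \cite{CLM}, is an idea of Elgindi \cite{Elg}. Our flux is modelled on the effective viscous flux of \cite{Hoff,Lions}, and the estimate of the acceleration is a weighted form of Hoff's estimate \cite{Hoff}.

\subsection{Preliminaries}

We regard each quantity as a function of either $(t,R)$ or $(t,\xi)$. From now on, time derivatives and time integrals are taken at fixed $\xi$. We put $n=r-1$, and we denote the mean of $f$ over the ball of radius $R$ by
\[ \{f\}=d\int_0^\infty f(Re^{-z})e^{-dz}\dd z . \]

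\paragraph{The radial system.} Write $u=-wx$ and $s=-R\partial_Rw$. Then
\[ D:=\D u=-w\bI+s\,e\otimes e,\qquad \ddiv u=s-dw,\qquad |D|^2=dw^2-s(2w-s). \]
With $h=\int_0^tw\dd t'$ and $\zeta=\int_0^ts\dd t'$ we have
\begin{equation}\label{lagr}
R=\xi e^{-h},\qquad \frac{\xi R_\xi}{R}=e^\zeta,\qquad \xi\partial_\xi h=1-e^\zeta,\qquad \varrho=\varrho_0e^{dh-\zeta}.
\end{equation}
Let $A(w,s)=\bS(D)e\cdot e$. Since $\bS$ is strictly monotone, $A(w,\cdot)$ is strictly increasing and $A(\cdot,0)$ is strictly decreasing. The momentum equation reads
\begin{equation}\label{radial}
R\partial_R(\sigma-\cI)=-(d-1)\mu(|D|)s,\qquad \sigma=A(w,s)-p,\qquad \cI=\Rey\int_0^R\varrho a\dd R' .
\end{equation}

\paragraph{The effective flux.} We introduce the functions
\[ E(w,s)=A(w,s)-A(w,0),\qquad G(w)=-A(w,0)+(d-1)\int_0^w\mu(\sqrt d|z|)\dd z, \]
\[ Q(w,s)=(d-1)\big(\mu(\sqrt d|w|)-\mu(|D|)\big)s, \]
and we set
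\[ \Pi=p+\cI,\qquad H=\Pi-E,\qquad \cF=G(w)+H. \]
Since $\cF=-(\sigma-\cI)+(d-1)\int_0^w\mu(\sqrt d|z|)\dd z$, equation \eqref{radial} is equivalent to
\begin{equation}\label{flux}
R\partial_R\cF=-Q .
\end{equation}
For a Newtonian fluid $Q=0$. Under \eqref{thick1} we have instead
\begin{equation}\label{sign}
Q>0\quad\text{whenever}\quad s\neq0,\ s<2w .
\end{equation}
Where $G$ is differentiable, \eqref{flux} gives
\begin{equation}\label{Heq}
R\partial_RH=G'(w)s-Q=:d(E+N),
\end{equation}
which defines $N=N(w,s)$. If $w>0$ on $[0,R]$, we may insert $E=\Pi-H$ and integrate from the origin, which yields
\begin{equation}\label{Eeq}
E=\Pi-\{\Pi\}-\{N\}.
\end{equation}

\begin{lem}\label{osc}
For a regular solution, $|E(R)|\leq\mathrm{osc}_{[0,R]}\,\Pi$.
\end{lem}
\begin{proof}
Let $E(R)>0$, and let $R'<R$ be the last zero of $E$ before $R$; note that $E(0)=0$. On $(R',R)$ we have $s>0$, so $H=-(\sigma-\cI)+A(w,0)$ increases there. Hence $E(R)\leq\Pi(R)-H(R')=\Pi(R)-\Pi(R')$. The case $E(R)<0$ is symmetric.
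\end{proof}

\paragraph{Expansion around a uniform compression.} In the next lemma, and in Sections \ref{a_priori}, \ref{data} and \ref{blowup}, the constants $c,C$ and those in $O(\cdot)$ depend only on $d,\gamma,r,\mu_\infty,\lambda_\infty$. We write $f\approx g$ for $f=(1+O(\delta))g$.

\begin{lem}\label{expansion}
Assume \eqref{thick1}--\eqref{thick2}. There are constants $g,k,\nu_1,\nu_2>0$ and, for every $\delta\in(0,\frac14]$, a number $L_\delta\geq1$, such that for $w\geq L_\delta$ and $|s|\leq\delta w$
\[ G\approx gw^n,\quad G'\approx ngw^{n-1},\quad E\approx\frac{ng}{d}w^{n-1}s,\quad 2GQ\approx kE^2,\quad |N|\leq Cw^{-n}E^2, \]
\[ |\bS(D)|\leq Cw^n,\qquad \bS'(D)X=w^{n-1}\big(\nu_1X+\nu_2(\tr X)\bI+O(\delta)|X|\big). \]
\end{lem}
\begin{proof}
As $w\to\infty$, the maps $Z\mapsto w^{-n}\bS(wZ)$ converge in $C^2(\{|Z+\bI|\leq\frac12\})$ to $\mu_\infty|Z|^{n-1}Z-\lambda_\infty|\tr Z|^n\bI$. This gives the last line, with $\nu_1=\mu_\infty d^{(n-1)/2}$ and $\nu_2=(n-1)\nu_1/d+n\lambda_\infty d^{n-1}$. It also gives $|\partial_s^2A|\leq Cw^{n-2}$.

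For every $w>0$ we have $\bS'(-w\bI)X=\mu(\sqrt dw)X+\tilde\nu(w)(\tr X)\bI$ with some scalar $\tilde\nu$. Therefore
\[ G'(w)=d\big(\mu(\sqrt dw)+\tilde\nu(w)\big)=d\,\partial_sA(w,0). \]
The claims on $G'$, $G$ and $E$ follow, with $ng=d(\nu_1+\nu_2)$. Next, $\sqrt dw-|D|\approx s/\sqrt d$, so the mean value theorem gives
\[ Q\approx\frac{(d-1)(n-1)\nu_1}{d}\,w^{n-2}s^2 . \]
As $n>1$, this is the claim on $Q$. Finally, $N=\partial_sA(w,0)s-E-Q/d=O(w^{n-2}s^2)$.
\end{proof}

\paragraph{A weighted quadratic form.} For $\phi\in H_0^1(0,1)$ let $X_\phi=\nabla(\phi e)$. Its eigenvalues are $\phi'$ and $\phi/R$, so $\|X_\phi\|_{L^2(0,1)}\leq C\|\phi'\|_{L^2}$ by Hardy's inequality. For a radial tensor $\bG=G_1e\otimes e+G_2(\bI-e\otimes e)$ put
\[ \mathfrak b(\bG,\phi)=G_1\phi'-(d-1)(G_1-G_2)\frac\phi R . \]
With the weight $\omega=1+KR^{d-1}$, $K>0$, we have
\begin{equation}\label{pairing}
-\int_0^1(\ddiv\bG\cdot e)\,\omega\phi\dd R=\int_0^1\big(\mathfrak b(\bG,\phi)+KR^{d-1}\bG:X_\phi\big)\dd R .
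\end{equation}
A direct computation shows that for any numbers $\nu_1,\nu_2$
\begin{equation}\label{null}
\mathfrak b\big(\nu_1X_\phi+\nu_2(\tr X_\phi)\bI,\phi\big)=(\nu_1+\nu_2)\Big(\phi'^2+\frac{d-1}{2}\frac{\phi^2}{R^2}\Big)+\frac{d-1}{2}(\nu_2-\nu_1)\Big(\frac{\phi^2}{R}\Big)' .
\end{equation}
Note also that $\phi^2/R\to0$ as $R\to0$.

The paper is organised as follows. Section \ref{a_priori} contains the a priori estimates for layered data, which justify the model \eqref{model}. In Section \ref{existence} we construct local solutions, prove a continuation criterion and build the data. Theorem \ref{main_th} is proved in Section \ref{blowup}, and Theorem \ref{global_th} in Section \ref{positive}.

\section{A priori estimates}\label{a_priori}

In this section we assume \eqref{thick1}--\eqref{thick2}. We fix a small $\delta>0$, in particular $\delta(n+3)\leq\frac12$, and numbers $L\geq4L_\delta$ and $\ell\in(0,1)$. The exponent $\alpha\leq\delta^4$ will be chosen last. We call the set of particles with $\xi\leq\ell$ the \emph{core}, and there we put
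\[ y=\log\frac\xi\ell,\qquad P_0=\delta^2L^ne^{\alpha y},\qquad \varphi(y)=2+\cos y, \]
\[ \psi(y)=\varphi(y)-d\int_0^\infty\varphi(y-z)e^{-dz}\dd z=\frac{\cos y-d\sin y}{d^2+1}. \]
We consider admissible data with the following properties.
\begin{enumerate}
\item[(D1)] $\ddiv\bS(\D u_0)=\nabla\varrho_0^\gamma$, that is, $a_0=0$.
\item[(D2)] In the core $\varrho_0^\gamma=P_0\varphi(y)$, $w\geq\frac34L$ and $|s|\leq C\delta^2w$. At $\xi=\ell$ we have $\cF=G(L)$.
\item[(D3)] For $\ell\leq\xi\leq1$ we have $\varrho_0+|\D u_0|+|\D u_0|^{-1}\leq M_*$, with $M_*$ independent of $\alpha$.
\end{enumerate}
Constants marked with a star may depend on $\delta,L,\ell,M_*,\Rey$ and the viscosities, but \emph{not on $\alpha$}.

In the core let $\beta=\gamma d$ and $P=P_0e^{\beta h}$. Throughout the section we consider a regular solution on $[0,t_0]$, $t_0\leq1$, which satisfies
\begin{equation}\label{boot}
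\begin{aligned}
&w\geq\frac L2,\qquad |s|+Pw^{1-n}\leq\delta w,\qquad \int_0^t\big(|s|+Pw^{1-n}\big)\dd t'\leq\delta &&\text{for }\xi\leq\ell,\\
&|D(t,\xi)-D(0,\xi)|\leq\tfrac12|D(0,\xi)| &&\text{for }\xi\geq\ell .
\end{aligned}
\end{equation}
We will improve all these inequalities. For $\xi\geq\ell$ they imply that $p$ and the quantities $R$, $R_\xi$, $|D|$, together with their inverses, are bounded by $C_*$. In the core, \eqref{lagr} and $|R\partial_Rw|\leq\delta w$ give
\begin{equation}\label{easy}
p\approx P\varphi,\qquad \partial_y\log R\approx1,\qquad |\partial_y\log P|\leq C\delta,\qquad R\leq\xi,\qquad w+p^{1/n}\leq C_*R^{-\delta}.
\end{equation}

We first show that the inertial term is harmless, uniformly in $\alpha$.

\begin{lem}\label{acc}
For $t\leq t_0$ we have
\[ \Rey\int_0^1\varrho a^2\dd R+\int_0^t\int_0^1\Big(a_R^2+\frac{a^2}{R^2}\Big)\dd R\dd t'\leq C_*t,\qquad |\cI|\leq C_*t^{1/2}R^{1/4}. \]
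\end{lem}
\begin{proof}
Let $m=\varrho R_\xi=\varrho_0(\xi/R)^{d-1}$. By \eqref{radial}, for all $\phi\in H_0^1(0,1)$,
\[ \int_0^1\Big(\Rey\,ma\phi+\sigma\phi_\xi-(d-1)\mu(|D|)s\frac{R_\xi}{R}\phi\Big)\dd\xi=0 . \]
We differentiate in time and take $\phi=\omega a$, where $\omega=1+KR^{d-1}$. This is justified by using difference quotients in time, since $a\in L^2H_0^1$ and $\sqrt{\Rey\,\varrho_0}\,a\in CL^2$. With $X=X_a$ we have
\[ \partial_tD=X-D^2,\quad \partial_tp=-\gamma p\,\ddiv u,\quad \partial_t\frac{R_\xi}{R}=s\frac{R_\xi}{R},\quad \partial_tm=(d-1)wm . \]
Recall also that $\mu(|D|)s$ is the difference of the two eigenvalues of $\bS(D)$. We obtain
\begin{multline}\label{acc_id}
\frac\Rey2\frac{\dd}{\dd t}\int_0^1\varrho\omega a^2\dd R+\frac{\Rey(d-1)}2\int_0^1w\varrho(\omega+KR^{d-1})a^2\dd R\\
+\int_0^1\big(\mathfrak b(\bS'(D)X,a)+KR^{d-1}\bS'(D)X:X\big)\dd R\leq C(1+K)\int_0^1\mathcal R|X|\dd R,
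\end{multline}
where $\mathcal R=|\bS'(D)||D|^2+(|\bS(D)|+p)|D|$. Thus $\mathcal R\leq Cw^{n+1}$ in the core and $\mathcal R\leq C_*$ outside.

Let $R_\ell=R(t,\ell)$. In the core we use Lemma \ref{expansion} and \eqref{null}, and integrate the last term of \eqref{null} by parts. Since $|R\partial_Rw^{n-1}|\leq C\delta w^{n-1}$, for small $\delta$ we get
\[ \int_0^{R_\ell}\mathfrak b(\bS'(D)X,a)\dd R\geq c\int_0^{R_\ell}w^{n-1}|X|^2\dd R-C_*a(t,\ell)^2 . \]
We have $a(t,\ell)^2\leq\int_{R_\ell}^1|X|^2\dd R$. Moreover, $\bS'(D)\geq0$ everywhere and $R^{d-1}\bS'(D)\geq c_*$ outside the core. Hence, for a suitable $K=K_*$, the third integral in \eqref{acc_id} is at least
\[ c\int_0^{R_\ell}w^{n-1}|X|^2\dd R+\int_{R_\ell}^1|X|^2\dd R . \]
By Young's inequality, the right-hand side of \eqref{acc_id} is at most half of this quantity plus
\[ C_*+C_*\int_0^{R_\ell}w^{n+3}\dd R\leq C_*, \]
where we used \eqref{easy} and $\delta(n+3)\leq\frac12$. Since $w\geq-C_*$ everywhere and $a_0=0$, Gronwall's lemma gives the first estimate. The second follows from the Cauchy--Schwarz inequality, because $\varrho\leq C_*R^{-1/2}$.
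\end{proof}

\begin{lem}\label{outer}
There is $t_*\in(0,1]$, independent of $\alpha$, such that for $t\leq\min\{t_0,t_*\}$
\[ |D(t,\xi)-D(0,\xi)|\leq\tfrac14|D(0,\xi)|\ \text{ for }\xi\geq\ell,\qquad \cF(t,\ell)\approx gL^n,\qquad |\cI|\leq\delta P\ \text{ for }\xi\leq\ell . \]
\end{lem}
\begin{proof}
We work on $\ell\leq\xi\leq1$ and write $[f]=f(t,\cdot)-f(0,\cdot)$. From Lemma \ref{acc} and the formulas for the time derivatives,
\[ \|[D]\|_{L^2}+\|[w]\|_{L^\infty}+\|[p]\|_{L^\infty}+\|[R_\xi/R]\|_{L^\infty}\leq C_*t . \]
Hence $\|[\sigma-\cI]\|_{L^2}\leq C_*t^{1/2}$, and \eqref{radial} gives $\|\partial_\xi[\sigma-\cI]\|_{L^2}\leq C_*t$. It follows that $\|[A(w,s)]\|_{L^\infty}\leq C_*t^{1/2}$. On the segment joining $D(0,\xi)$ and $D(t,\xi)$ we have $\partial_sA\geq c_*$ and $|\partial_wA|\leq C_*$. Therefore $\|[s]\|_{L^\infty}\leq C_*t^{1/2}$, and then also $|\cF(t,\ell)-G(L)|\leq C_*t^{1/2}$. This proves the first two claims. For the third, combine $|\cI|\leq C_*t^{1/2}\xi^{1/4}$ with $P\geq P_0\geq\delta^2L^n\xi^{1/4}$.
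\end{proof}

From now on we assume $t_0\leq t_*$. In the core we define $V>0$ by
\begin{equation}\label{V}
V(t,\xi)^{2n}=L^{2n}+k_0\int_y^0P^2\dd y',\qquad k_0=\frac{k}{2g^2(d^2+1)} .
\end{equation}
The next lemma is the rigorous form of the first equation in \eqref{model}.

\begin{lem}\label{reduction}
In the core we have $|s|\leq CPw^{1-n}$ and $w\approx V$. Moreover,
\begin{equation}\label{monotone}
P(t,\xi')\geq\frac12\Big(\frac{\xi'}{\xi}\Big)^\alpha P(t,\xi)\qquad\text{for}\quad 0<\xi'\leq\xi\leq\ell .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{easy} and Lemma \ref{outer}, $\Pi=P(\varphi+O(\delta))$. If the particle $y$ is at radius $R$, then the particle at radius $Re^{-z}$ is $y'=y-z+O(\delta z)$, and $P(y')=P(y)e^{O(\delta z)}$. Consequently $\{P\}\leq2P$ and $\{\Pi\}=P(\varphi-\psi+O(\delta))$. Formula \eqref{Eeq} becomes
\[ E=P(\psi+O(\delta))-\{N\},\qquad |N|\leq C\delta|E| . \]
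At each fixed time $\sup|E|/P$ is finite, because $s$ is $\alpha$-H\"older continuous and vanishes at the origin. We can therefore absorb $\{N\}$, and we find
\begin{equation}\label{EP}
E=P(\psi+O(\delta)),\qquad |s|\leq CPw^{1-n},\qquad |H|\leq CP\leq C\delta w^n .
\end{equation}
In particular $\cF\approx G(w)\approx gw^n$. By \eqref{flux} and Lemma \ref{expansion},
\[ -\partial_y\cF^2=2e^\zeta\cF Q=kP^2(\psi^2+O(\delta)). \]
We have $\psi^2=\frac1{2(d^2+1)}+\Psi'$ with a bounded periodic function $\Psi$. Integration by parts and \eqref{easy} give
\[ \Big|\int_y^0P^2\Psi'\dd y'\Big|\leq CP^2(t,\xi)+CP^2(t,\ell)+C\delta\int_y^0P^2\dd y' . \]
Since $P\leq C\delta\cF$ and $\cF(t,\ell)\approx gL^n$, we conclude that $\cF^2\approx g^2V^{2n}$. Hence $w\approx V$, also at $\xi=0$ by continuity.

By \eqref{flux} and \eqref{sign}, the function $W=G^{-1}(\cF)$ is nonincreasing in $\xi$. By \eqref{EP}, $|W-w|\leq CPw^{1-n}$, so \eqref{boot} gives $|h-\int_0^tW\dd t'|\leq C\delta$. Thus $h(t,\xi')\geq h(t,\xi)-C\delta$ for $\xi'\leq\xi$, which implies \eqref{monotone}.
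\end{proof}

It remains to analyse the model. We put
\[ V_c(t)=V(t,0),\qquad \theta=\frac{P}{V^n},\qquad \kappa=\frac{2\beta}{2n+1}. \]
Observe that
\begin{equation}\label{Vc0}
V_c(0)^{2n}=L^{2n}\Big(1+\frac{k_0\delta^4}{2\alpha}\Big),
\end{equation}
so we may take $\alpha$ so small that $L\leq\delta V_c(0)$.

\begin{lem}\label{riccati}
On $[0,t_0]$ we have $V_c'\approx\kappa V_c^2$. In the core,
\[ \int_0^t\theta V\dd t'\leq\frac4\kappa\,\theta(t,\xi),\qquad \theta\leq C\delta^2 . \]
\end{lem}
\begin{proof}
We differentiate \eqref{V} in time and use $\partial_tP=\beta wP$, $w\approx V$ and $k_0P^2=-\partial_yV^{2n}$:
\[ \partial_tV^{2n}\approx-2\beta\int_y^0V\,\partial_yV^{2n}\dd y'=2n\kappa\big(V^{2n+1}-L^{2n+1}\big). \]
Hence
\begin{equation}\label{ric}
\partial_tV\approx\kappa V^2\big(1-(L/V)^{2n+1}\big).
\end{equation}
In particular $0\leq\partial_tV\leq2\kappa V^2$ and $V_c'\approx\kappa V_c^2$. The latter implies
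\begin{equation}\label{remaining}
t_0-t\leq\frac{2}{\kappa V_c(t)}\qquad\text{for all }t\leq t_0 .
\end{equation}
Since $\beta-n\kappa=\kappa/2>0$, we have for $\xi>0$
\[ \partial_t\log\theta=\beta w-n\frac{\partial_tV}{V}\geq\Big(\frac\kappa2-C\delta\Big)V\geq\frac\kappa4V . \]
This proves the integral estimate.

To bound $\theta$, fix $\xi>0$. By \eqref{V} and \eqref{monotone}, $V_c^{2n}\geq k_0P^2/(8\alpha)$. So $\theta\leq C\sqrt\alpha\leq C\delta^2$ at all times at which $V_c\leq8V$.

Suppose now that $V_c>8V$ at time $t$. Let $t_1<t$ be the last time at which $V_c=8V$, or $t_1=0$ if there is none. As $\theta\leq\delta^2$ initially, in both cases $\theta(t_1,\xi)\leq C\delta^2$ and $V(t_1,\xi)\leq V_c(t_1)/8$. By \eqref{remaining}, on $[t_1,t]$
\[ \frac1V\geq\frac8{V_c(t_1)}-2\kappa(t-t_1)\geq\frac4{V_c(t_1)},\qquad\text{and hence}\qquad\int_{t_1}^tV\dd t'\leq\frac1{2\kappa}. \]
Since $\partial_t\log\theta\leq\beta w\leq2\beta V$, we obtain $\theta(t,\xi)\leq e^{\beta/\kappa}\theta(t_1,\xi)\leq C\delta^2$.
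\end{proof}

\section{Existence of regular solutions}\label{existence}

\subsection{Local solvability and continuation}

Here we assume either \eqref{thick1} or \eqref{nondeg}. We use two classical linear results.

The first is the Schauder estimate \cite[Chapter 5]{GM}. Let $\bA\in C^\alpha(\overline B)$ be uniformly positive definite on symmetric matrices, and let $\bG\in C^\alpha(\overline B)$. Then the solution $z\in H_0^1(B)$ of $\ddiv(\bA\D z)=\ddiv\bG$ satisfies $\|z\|_{C^{1,\alpha}}\leq C\|\bG\|_{C^\alpha}$.

The second is the theorem of J.-L.~Lions \cite[Chapter 3]{LM}. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple, and let $\mathcal A\colon\mathcal V\to\mathcal V'$ be bounded and coercive. For $f\in L^2(0,\tau;\mathcal V')$ and $v_0\in\mathcal H$, the problem $v'+\mathcal Av=f$, $v(0)=v_0$, has a unique solution $v\in L^2(0,\tau;\mathcal V)\cap C([0,\tau];\mathcal H)$, and it satisfies the energy estimate.

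\begin{prop}\label{local}
For admissible data there is a unique regular solution on some interval $[0,\tau]$. The time $\tau$ depends only on upper bounds for $\|\varrho_0^\gamma\|_{C^\alpha}$, $\|u_0\|_{C^{1,\alpha}}$ and $\Rey\int_0^1\varrho_0a_0^2\dd R$, and on a compact subset of $\cU$ containing the range of $\D u_0$.
\end{prop}
\begin{proof}
Write the Lagrangian velocity as $u_0+z$, and let $\bF=\bI+\int_0^t\nabla(u_0+z)\dd t'$. For radial fields all the matrices involved are symmetric and commute. With $J=\det\bF$ we have $\varrho=\varrho_0/J$, and the Piola stress is
\[ \mathbb T(\bF,Z)=J\big(\bS(Z\bF^{-1})-\varrho_0^\gamma J^{-\gamma}\bI\big)\bF^{-1}. \]
Let $\bA=\bS'(\D u_0)$. By \eqref{compat}, system \eqref{main} is equivalent to
\begin{equation}\label{linear}
\Rey\,\varrho_0(z_t-a_0e)-\ddiv(\bA\nabla z)=\ddiv\bG,\qquad z|_{t=0}=0,\qquad z|_{\partial B}=0,
\end{equation}
with $\bG=\bG[z]:=\mathbb T(\bF,\nabla u_0+\nabla z)-\mathbb T(\bI,\nabla u_0)-\bA\nabla z$. For $\tau\leq1$ we use the norms
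\[ \|\bG\|_{\mathcal Y}=\sup_{t\leq\tau}\|\bG\|_{C^\alpha(\overline B)}+\|\bG_t\|_{L^2((0,\tau)\times(0,1))},\qquad
\|z\|_{\mathcal X}=\|\nabla z\|_{\mathcal Y}+\|\sqrt{\Rey\,\varrho_0}\,z_t\|_{C([0,\tau];L^2(0,1))} \]
on radial fields vanishing at $t=0$.

\textbf{The linear problem.} Consider the bilinear form on $\mathcal V=H_0^1(0,1)$ obtained from \eqref{pairing} with the tensor $\bA X_{\phi}$. We claim that it is coercive for large $K$. Since $\D u_0(0)$ is a multiple of $\bI$, we have $\bA(0)X=\nu_1X+\nu_2(\tr X)\bI$ for some numbers with $\nu_1+\nu_2>0$. By \eqref{null}, $\int_0^1\mathfrak b(\bA(0)X_\phi,\phi)\dd\xi\geq c\|X_\phi\|_{L^2}^2$. The difference $\bA-\bA(0)$ is small near the origin. Away from the origin its contribution is absorbed by $K\xi^{d-1}\bA X_\phi:X_\phi$. This proves the claim.

Given $\bG$ with $\|\bG\|_{\mathcal Y}<\infty$, we solve the time derivative of \eqref{linear} for $z_t$. If $\Rey>0$, we use Lions' theorem with $\mathcal H=L^2(\Rey\,\varrho_0\omega\dd\xi)$ and initial value $a_0$. If $\Rey=0$, we use the Lax--Milgram lemma. Integration in time gives the unique solution of \eqref{linear} in $B\setminus\{0\}$. The equation holds in $B$, since a point has zero capacity.

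The first term in \eqref{linear} is the gradient of $\Rey\int_0^{|x|}\varrho_0(z_t\cdot e-a_0)\dd\xi$, and this function is bounded in $C^{1/2}$ by the energy estimate. The Schauder estimate therefore gives
\begin{equation}\label{lin_est}
\|z\|_{\mathcal X}\leq C\big(\|\bG\|_{\mathcal Y}+\|\sqrt{\Rey\,\varrho_0}\,a_0\|_{L^2(0,1)}\big).
\end{equation}
Here $C$ depends only on the quantities listed in the statement. In particular, no lower bound on $\varrho_0$ is used.

\textbf{Contraction.} We have $\|\nabla z(t)\|_{L^2(0,1)}\leq\tau^{1/2}\|z\|_{\mathcal X}$. Interpolating with the $C^\alpha$ norm, we get
\[ \|\nabla z\|_{L^\infty}\leq C\tau^\vartheta\|z\|_{\mathcal X},\quad\vartheta=\frac\alpha{2\alpha+1},\qquad\text{and also}\qquad\|\bF-\bI\|_{\mathcal Y}\leq C\tau^{1/2}(1+\|z\|_{\mathcal X}). \]
By Taylor's formula, $\bG[z]=\Phi_1(\bF-\bI)+\Phi_2(\nabla z,\nabla z)$, where the linear map $\Phi_1$ and the bilinear map $\Phi_2$ depend smoothly on $(\varrho_0^\gamma,\nabla u_0,\bF,\nabla z)$. Moreover, $\|f_1f_2\|_{\mathcal Y}\leq\|f_1\|_{L^\infty}\|f_2\|_{\mathcal Y}+\|f_1\|_{\mathcal Y}\|f_2\|_{L^\infty}$. So on any ball $\|z\|_{\mathcal X}\leq\Lambda$, for small $\tau$,
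\[ \|\bG[z]\|_{\mathcal Y}\leq C(\Lambda)\tau^\vartheta,\qquad\|\bG[z_1]-\bG[z_2]\|_{\mathcal Y}\leq C(\Lambda)\tau^\vartheta\|z_1-z_2\|_{\mathcal X}. \]
Together with \eqref{lin_est}, the Banach fixed point theorem gives a solution. Every regular solution has finite $\mathcal X$ norm, so the same estimates give uniqueness.
\end{proof}

The state of a regular solution at any time is again admissible. Hence there is a maximal interval of existence $[0,T)$.

\begin{prop}\label{continuation}
If $\D u$ stays in a compact subset of $\cU$ and $\Rey\int_0^1\varrho a^2\dd R$ stays bounded on $[0,T)$, then $T=\infty$.
\end{prop}
\begin{proof}
Suppose $T<\infty$. Then $\varrho$ is bounded, the flow is uniformly bi-Lipschitz and $\cI$ is bounded in $C^{1/2}$. Let $[\cdot]_\alpha$ be the H\"older seminorm in $\xi$, and let $\Lambda(t)=1+[p(t)]_\alpha$.

Since $A(w,\cdot)$ is increasing and $\partial_sA\geq c$ near the range of $(w,s)$, we have $|s|\leq C|E|$. Lemma \ref{osc} gives $|s|\leq C\Lambda R^\alpha$. From $R\partial_Rw=-s$ and \eqref{radial} we get $[w]_\alpha+[\sigma]_\alpha\leq C\Lambda$.

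The map $(w,s)\mapsto(w,A(w,s))$ is injective, and it is a local diffeomorphism where $D\in\cU$. Its inverse is therefore Lipschitz on the relevant compact set. As $A=\sigma+p$, it follows that $[s]_\alpha\leq C\Lambda$. Since $s=0$ at the origin, also $\|u\|_{C^{1,\alpha}}\leq C\Lambda$.

Finally, \eqref{lagr} gives $\Lambda(t)\leq C+C\int_0^t\Lambda\dd t'$. So $\Lambda$ is bounded, and Proposition \ref{local} extends the solution beyond $T$, a contradiction.
\end{proof}

\subsection{Construction of the initial data}\label{data}

\begin{prop}\label{data_prop}
Assume \eqref{thick1}--\eqref{thick2}. Let $\delta$ be small with $\delta q\leq1$, and let $L\geq4L_\delta$ satisfy $\delta^2L^n\geq\bar\varrho^\gamma$. There is $M$ such that for every $\eta>0$ one can choose $\ell$ and $M_*$ with the following property. For every $\alpha\in(0,\delta^4]$ there are admissible data, smooth in $\overline B\setminus\{0\}$, which satisfy {\rm(D1)--(D3)} and
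\[ \varrho_0\leq M,\qquad \|\varrho_0-\bar\varrho\|_{L^q}+\|u_0\|_{W^{1,q}}\leq\eta . \]
\end{prop}
\begin{proof}
Let $p_0=\varrho_0^\gamma$. In the variable $y=\log(R/\ell)$, condition (D1) reads
\begin{equation}\label{static}
w_y=-s,\qquad \cF_y=-Q(w,s),\qquad p_0=\cF-G(w)+E(w,s).
\end{equation}
These equations do not contain $\ell$.

\textbf{The core.} Let $p_0=P_0\varphi$ for $y\leq0$. We apply the Schauder fixed point theorem in the set of $f\in C((-\infty,0])$ with $|f|\leq4P_0$, equipped with the supremum norm. Given such $f$ and a number $\cF\geq G(L)$, define $w$ and $s$ by
\[ G(w)=\cF-p_0+f,\qquad E(w,s)=f . \]
By Lemma \ref{expansion} this is possible, and
\[ w\geq(1-C\delta^2)L,\qquad |s|\leq CP_0w^{1-n}\leq C\delta^2w,\qquad 0\leq Q\leq CL^{-n}P_0^2,\qquad |N|\leq C\delta^2P_0 . \]
Hence the equation $\cF_y=-Q(w,s)$, $\cF(0)=G(L)$, has a unique solution on $(-\infty,0]$, which is bounded and satisfies $\cF\geq G(L)$. We set
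\[ \Phi(f)=p_0-\{p_0+N(w,s)\}. \]
Then $|\Phi(f)|\leq4P_0$ and $|\partial_y\Phi(f)|\leq CP_0$. Since $P_0\to0$ as $y\to-\infty$, the map $\Phi$ is compact. It is continuous by continuous dependence for ordinary differential equations. Let $f$ be a fixed point.

The function $H=p_0-f$ satisfies $H_y=d(E+N)=G'(w)s-Q$. Differentiating $G(w)=\cF-H$, we get $w_y=-s$, so \eqref{static} holds. The pair $(\cF,H)$ solves a smooth system of ordinary differential equations. Hence the solution is smooth and extends slightly beyond $y=0$. As $|s|+|s_y|=O(e^{\alpha y})$ and $|p_0|+|\partial_yp_0|=O(e^{\alpha y})$, we have $u_0\in C^{1,\alpha}$ and $p_0\in C^\alpha$ in the core. Thus (D2) holds.

At $y=0$ we have $w\approx L$ and $E=\delta^2L^n(\psi(0)+O(\delta^2))$. Since $0<\psi(0)<1$, it follows that
\[ s(0)>0,\qquad H(0)\geq\delta^2L^n\geq\bar\varrho^\gamma . \]

\textbf{The exterior.} For $y\geq0$ we prescribe a smooth continuation of $s$, and we define $w$, $\cF$ and $p_0$ by \eqref{static}. Let $\varepsilon>0$ be small. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $\alpha$. Note that $G$, $E$ and $Q$ tend to zero as $(w,s)\to0$.

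On $[0,1]$ we take $0\leq s\leq CL$, vanishing near $y=1$, such that $w(1)=2\varepsilon$. As in Lemma \ref{osc}, $H$ is nondecreasing there. So $p_0=H+E\geq\bar\varrho^\gamma$ and $\cF(1)\geq\bar\varrho^\gamma$. Both $p_0$ and $\cF$ are bounded above independently of $\varepsilon$ and $\alpha$.

Next, fix $0\neq\chi\in C_c^\infty(0,1)$ with $|\chi|+|\chi'|\leq\frac12$. On consecutive intervals $[j,j+1]$, $j\geq1$, we put $w=\varepsilon(2-\chi(y-j))$. By \eqref{sign}, each such interval lowers $\cF$ by the same amount $q_\varepsilon>0$, and $q_\varepsilon=o(1)$. We stop at the first integer $y_1\geq1$ with $\cF(y_1)\leq\bar\varrho^\gamma+q_\varepsilon$. Then $\cF(y_1)\geq\bar\varrho^\gamma$, and $y_1\leq y_\varepsilon$ with $y_\varepsilon$ independent of $\alpha$. On $[1,y_1]$ we have $p_0=\cF+o(1)$.

Finally, let $\ell\leq e^{-y_\varepsilon-1}$. We keep $w=2\varepsilon$ up to $R=1/e$. On $[1/e,1]$ we let $w$ decrease to zero along a fixed smooth profile, with $0\leq s\leq C\varepsilon$, $w>0$ for $R<1$ and $s>0$ at $R=1$. For $y\geq y_1$ we then have $p_0=\bar\varrho^\gamma+o(1)$ and $|\nabla u_0|\leq C\varepsilon$.

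For small $\varepsilon$ the pressure $p_0$ is positive for $R>0$ and bounded independently of $\varepsilon$, $\ell$ and $\alpha$. This defines $M$. The tensor $\D u_0$ never vanishes, so $p_0$ is smooth for $0<R\leq1$ by \eqref{radial}, and (D3) holds. In the core, $|\nabla u_0|\leq CL(\ell/R)^\delta$. Hence
\[ \|\varrho_0-\bar\varrho\|_{L^q}+\|u_0\|_{W^{1,q}}\leq o(1)+C(L+M+\bar\varrho)(\ell e^{y_\varepsilon})^{d/q}. \]
We choose first $\varepsilon$ and then $\ell$ to make this at most $\eta$.
\end{proof}

\section{Blow-up}\label{blowup}

We now prove Theorem \ref{main_th}. Fix $\delta$ so small that the previous results apply and $\delta nq\leq1$. Then fix $L$, $M$, $\ell$ and $M_*$ as in Proposition \ref{data_prop}. This determines $t_*$. By \eqref{Vc0} we can choose $\alpha\leq\delta^4$ such that
\begin{equation}\label{choice}
L\leq\delta V_c(0),\qquad \frac2{\kappa V_c(0)}<\min\{t_*,\eta\}.
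\end{equation}
Consider the regular solution on $[0,T)$ with the data from Proposition \ref{data_prop}.

\subsection{The lifespan}

By (D2), the inequalities \eqref{boot} are strict at $t=0$. Suppose they hold on $[0,t_0]$, where $t_0<T$ and $t_0\leq t_*$. Lemmas \ref{reduction} and \ref{riccati} give, in the core,
\[ w\approx V\geq L,\qquad |s|+Pw^{1-n}\leq C\theta V\leq C\delta^2w,\qquad \int_0^t\big(|s|+Pw^{1-n}\big)\dd t'\leq C\theta\leq C\delta^2 . \]
Together with Lemma \ref{outer}, this shows that \eqref{boot} is strict on $[0,t_0]$, provided $\delta$ is small. By continuity, \eqref{boot} holds on $[0,t_0]$ for every $t_0<\min\{T,t_*\}$. By \eqref{remaining}, every such $t_0$ is at most $2/(\kappa V_c(0))$. In view of \eqref{choice},
\[ T\leq\frac2{\kappa V_c(0)}<\min\{t_*,\eta\}, \]
and all estimates of Section \ref{a_priori} hold on $[0,T)$.

Suppose that the increasing function $V_c$ were bounded. Since $L/2\leq w\leq2V_c$ in the core, $\D u$ would stay in a compact subset of $\cU$. Lemma \ref{acc} and Proposition \ref{continuation} would then give $T=\infty$. Hence $V_c(t)\to\infty$ as $t\to T$. Integrating $(1/V_c)'\approx-\kappa$ from $t$ to $T$, we obtain
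\begin{equation}\label{div_rate}
V_c(t)\approx\frac1{\kappa(T-t)},\qquad -\ddiv u(t,0)=d\,w(t,0)\approx\frac{2r-1}{2\gamma(T-t)} .
\end{equation}

\subsection{The rate of the density}

In the core $|\nabla u|\leq CV_c$ and $p\leq CV_c^n$, while outside the core both are bounded. This gives the upper bounds in \eqref{rates}. By \eqref{easy}, $|\nabla u|+p^{1/n}\leq C_*|x|^{-\delta}$ in $B$. As $\delta nq\leq1$, this gives the last sentence of the theorem.

It remains to bound the density from below. Fix $t<T$. Since $V(t,\ell)=L\leq\delta V_c(t)$, there is $\xi_t\in(0,\ell)$ with $V(t,\xi_t)=V_c(t)/2$. Let
\[ \theta_1=\max_{\xi\leq\xi_t}\theta(t,\xi). \]
For $\xi\leq\xi_t$, Lemmas \ref{reduction} and \ref{riccati} give $|\zeta|\leq C\theta_1$. So by \eqref{lagr}, $\partial_y\log P\geq\alpha-C_1\theta_1$ for some constant $C_1$. If $C_1\theta_1\leq\alpha/2$, then \eqref{V} yields
\[ V(t,\xi_t)^{2n}\leq V_c(t)^{2n}-V(t,\xi_t)^{2n}\leq\frac{k_0}\alpha P(t,\xi_t)^2\leq\frac{k_0\theta_1^2}{\alpha}V(t,\xi_t)^{2n}, \]
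so that $\theta_1^2\geq\alpha/k_0$. In either case $\theta_1\geq c\alpha$. Since $V\geq V_c/2$ for $\xi\leq\xi_t$ and $p\geq P/2$, we conclude that
\[ \|\varrho(t)\|_{L^\infty}^\gamma\geq c\alpha V_c(t)^n\geq c\alpha(T-t)^{1-r}. \]
This completes the proof of Theorem \ref{main_th}. \qed

\section{Stokes flows without vacuum}\label{positive}

Here we prove Theorem \ref{global_th}. Thus $\Rey=0$, $\cI=0$, and constants may depend on $\bS$ and $\varrho_0$, but not on time. We write $f\asymp g$ if $cg\leq f\leq Cg$. Testing \eqref{nondeg} with a traceless $X$ orthogonal to $D$, and with $X=e\otimes e$ and $X=\bI$, we find
\begin{equation}\label{comparable}
\mu(|D|)\asymp\frac{E(w,s)}{s}\asymp(1+|w|+|s|)^{r-2},\qquad -\partial_wA(w,0)\asymp(1+|w|)^{r-2}.
\end{equation}
In particular $|s|\leq C|E|$.

\textbf{The initial velocity.} Consider the equation $\ddiv\bS(\D u_0)=\tau\nabla\varrho_0^\gamma$ with $u_0=0$ on $\partial B$, for $\tau\in[0,1]$. The set of $\tau$ for which it has a radial $C^{1,\alpha}$ solution contains $0$. It is open by the implicit function theorem and the Schauder estimate. It is also closed. Indeed, Lemma \ref{osc} gives $|s|\leq CR^\alpha$, hence $|w|\leq C$, and the argument of Proposition \ref{continuation} then bounds $u_0$ in $C^{1,\alpha}$. Uniqueness follows from the strict monotonicity of $\bS$.

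\textbf{A monotonicity formula.} Fix $\xi$ and consider the moving ball $B_R$, $R=R(t,\xi)$. Let $w_R=w(t,\xi)$. The field $u+w_Rx$ vanishes on $\partial B_R$. Using it as a test function in the momentum equation, we get
\[ \int_{B_R}p\,(\ddiv u+dw_R)\dd x=\int_{B_R}\big(\bS(\D u)-\bS(-w_R\bI)\big):(\D u+w_R\bI)\dd x\geq0 . \]
In $B_R$ let $f=\varrho/\{\varrho\}$, where the mean is taken over this ball. Along trajectories, $\partial_t\log f=-(\ddiv u+dw_R)$. Put
\[ \Gamma(z)=\frac{z^\gamma-1-\gamma(z-1)}{\gamma-1}\quad\text{if }\gamma>1,\qquad\Gamma(z)=z\log z-z+1\quad\text{if }\gamma=1 . \]
The probability measure $f\dd x/|B_R|$ is transported by the flow, and $\{f\}=1$. Therefore
\begin{equation}\label{mono_formula}
\frac{\dd}{\dd t}\{\Gamma(f)\}=-\{f^\gamma(\ddiv u+dw_R)\}\leq0 .
\end{equation}
Since $\varrho_0$ is positive and H\"older continuous, $\{\Gamma(f)\}\leq C\xi^{2\alpha}$ initially, and hence for all times. As $|z-1|\leq|z^\gamma-1|\leq C(\Gamma(z)+\Gamma(z)^{1/2})$, we obtain
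\begin{equation}\label{campanato}
\{|f-1|\}\leq\{|f^\gamma-1|\}\leq C\xi^\alpha .
\end{equation}

\textbf{The pressure near the origin.} Fix a small $\xi_0>0$. By \eqref{mono_formula} with $\xi=1$, the densities $\varrho(t)$ are equi-integrable in $B$. The ball with label $\xi$ has mass $\asymp\xi^d$, so $R(t,\xi_0)\geq c$.

Let $R_j=2^{-j}R(t,\xi_0)$. Denote by $\xi_j$ the corresponding labels and by $\varrho_j$ the mean densities. By \eqref{campanato},
\[ |\varrho_{j+1}/\varrho_j-1|\leq C\xi_j^\alpha\leq\tfrac12, \]
if $\xi_0$ is small enough. Thus the mass is at least halved at each step, and $\xi_j\leq C2^{-j/d}$. The product of the ratios $\varrho_{j+1}/\varrho_j$ therefore converges uniformly in time. It follows that $\varrho_j\asymp1$ and $R\asymp\xi$. Summing over dyadic balls in \eqref{campanato}, we get $p(t,0)\leq C$ and $\{|p-p(t,0)|\}\leq CR^\alpha$. Consequently
\begin{equation}\label{dini}
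\int_0^1|p-p(t,0)|\frac{\dd R}R\leq C .
\end{equation}

\textbf{Pointwise bounds.} By \eqref{Heq} and \eqref{comparable},
\[ R\partial_RH=\big((d-1)\mu(|D|)-\partial_wA(w,0)\big)s=\varkappa(p-H)\qquad\text{with}\quad\varkappa\asymp1 . \]
Since $H=p$ at the origin,
\[ |H(R)-p(t,0)|\leq C\int_0^R\Big(\frac{R'}{R}\Big)^c|p(R')-p(t,0)|\frac{\dd R'}{R'} . \]
With \eqref{dini} this gives $|H|\leq C$ and $\int_0^1|E|\frac{\dd R}{R}\leq C$. Since $|s|\leq C|E|$ and $w=0$ at $R=1$, we deduce $|w|\leq C$.

Now $E(w,s)=p-H$, so by \eqref{comparable} we have $\ddiv u=s-dw>0$ wherever $p$ exceeds a fixed constant. The density is therefore bounded along all trajectories, uniformly in time. Then $E$ and $s$ are bounded as well. Proposition \ref{continuation} gives $T=\infty$, which proves Theorem \ref{global_th}. \qed

\begin{rem}
The exponent $\alpha$ in Theorem \ref{main_th} is small, and we make no claim about blow-up from $C^\infty$ data. By Theorem \ref{global_th}, such an example with positive density and a stress satisfying \eqref{nondeg} would have to use inertia or break the radial symmetry. The proof also uses that $\mu$ increases and depends on the full tensor $\D u$. For shear-thinning laws of the form \eqref{stress} the sign in \eqref{sign} is reversed, and we do not know whether the Stokes system can implode.
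\end{rem}

\end{document}
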